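\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{THM}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The singular components of $\Delta$-Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Delta$-Springer varieties $Y_{n,\lambda,s}$ generalize the Springer fibers of type $A$, and in a few special cases their irreducible components are known to be smooth. We determine all triples $(n,\lambda,s)$ for which every irreducible component is smooth. This answers a question of Griffin, Levinson, and Woo and extends the Fresse--Melnikov classification for Springer fibers. When $\lambda$ is a single row or column, we decide the smoothness of each individual component. In particular, the variety realizing the Delta Conjecture at $t=0$ has exactly $1+(k-1)(n-k)$ smooth components out of $\binom{n-1}{k-1}$.
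\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the $\Delta$-Springer varieties whose irreducible components are all smooth. We also give criteria for the smoothness of individual components, including a complete criterion for the varieties attached to the Delta Conjecture.

The $\Delta$-Springer varieties are subvarieties of partial flag varieties introduced by Griffin, Levinson, and Woo \cite{GLW24}. They include the Springer fibers of type $A$, and their cohomology rings include the generalized coinvariant algebras of Haglund, Rhoades, and Shimozono \cite{HRS18}. They have been used to apply Springer theory to the Delta Conjecture \cite{HRW18,GG24}.

Let $\lambda$ be a partition of $k\leq n$ with at most $s$ rows, where $s\geq1$, and set $m=n-k$. Let $N$ be a nilpotent operator with Jordan blocks of sizes $\lambda_1+m,\dots,\lambda_s+m$. The \emph{$\Delta$-Springer variety} is
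\begin{equation}\label{eq:GLW}
Y_{n,\lambda,s}=\{L_1\subset\dots\subset L_n:\ \dim L_i=i,\ NL_i\subseteq L_i,\ \im N^{m}\subseteq L_n\}.
\end{equation}
When $m=0$ this is the Springer fiber of Jordan type $\lambda$. The Delta Conjecture corresponds to $\lambda=(1^k)$ and $s=k$.

The smoothness of components of Springer fibers has been studied for a long time. Vargas described the components for hook shapes and found a singular component for $\lambda=(2,2,1,1)$ \cite{Var79}. Fung described the components for hooks and two-row shapes as iterated bundles \cite{Fun03}. Fresse and Melnikov then found all Jordan types for which every component is smooth \cite{FM10}.

Less is known when $m>0$. Griffin, Levinson, and Woo proved that $Y_{n,\lambda,s}$ is equidimensional and indexed its components. They asked under what conditions all of these components are smooth \cite{GLW24}. Lacabanne, Vaz, and Wilbert proved smoothness for $s=2$ \cite{LVW24}, and Connor, Griffin, and Purohit proved it for $\lambda=(1^{n-1})$ and $s=n-1$ \cite{CGP24}. We answer the question in full.

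\begin{THM}
Every irreducible component of $Y_{n,\lambda,s}$ is smooth if and only if one of the following holds.
\begin{enumerate}
\item $\lambda=\emptyset$ or $s\leq2$.
\item $n=|\lambda|$, and $\lambda$ is a hook, has at most two rows, has the form $(a,b,1)$, or equals $(2,2,2)$.
\item $n=|\lambda|+1$, and $\lambda$ has at most two rows or is a single column.
\item $n=|\lambda|+1$, $s=3$, and $\lambda$ has the form $(a,1,1)$.
\end{enumerate}
\end{THM}

This is proved as Theorem~\ref{thm:main}. The case $n=|\lambda|$ is the theorem of Fresse and Melnikov, which we use as an input.

We also study one component at a time. Theorem~\ref{thm:twopauses} gives an obstruction to smoothness for arbitrary $\lambda$. It implies that if $\lambda$ has at most $s-2$ rows, then the number of smooth components stays bounded as $n$ grows. Theorem~\ref{thm:rowcol} gives a necessary and sufficient condition when $\lambda$ is a row or a column. We do not give such a condition for all $\lambda$; it would have to cover every component of every Springer fiber.

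Section~\ref{sec:background} fixes notation and records the results that we quote. In Section~\ref{sec:components} we describe the components using the orbits of a group centralizing $N$, and prove the smoothness statements. Section~\ref{sec:singular} constructs singular components and completes the proofs of the main theorems. Section~\ref{sec:examples} contains counts of smooth components and explicit examples.

\section{Background and Notation}\label{sec:background}

All varieties are complex and reduced, but may be reducible. For a partition $\lambda$, let $\ell(\lambda)$ be its number of rows and let $\nu(\lambda)=\sum_i(i-1)\lambda_i$. Throughout,
\[
k=|\lambda|,\qquad m=n-k,\qquad d=\nu(\lambda)+m(s-1).
\]

\subsection{$\Delta$-Springer varieties}

We use the lattice model for nilpotent operators, which goes back to Lusztig \cite{Lus81}. Let $V=(\C((t))/\C[[t]])^s$, with basis $t^{-j}e_i$ for $j\geq1$ and $1\leq i\leq s$. Multiplication by $t$ is surjective on $V$, and its kernel $E$ has dimension $s$.

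A \emph{submodule} is a finite-dimensional $t$-stable subspace $L\subset V$, and its \emph{type} is the Jordan type of $t$ on $L$. We write $t^{-1}L$ for the preimage of $L$ under $t$, so
\[
\dim t^{-1}L=\dim L+s,\qquad t(t^{-1}L)=L,\qquad t^{-1}(tL)=L+E.
\]
By the Smith normal form, $GL_s(\C[[t]])$ is transitive on the submodules of a given type, and $V/L\cong V$ for every submodule $L$.

\begin{Def}
For a submodule $M$, let $Y_n(M)$ be the projective variety of chains of submodules $0=L_0\subset L_1\subset\dots\subset L_n$ with $\dim L_i=i$ and $M\subseteq L_n$.
\end{Def}

From now on $M$ is the submodule of type $\lambda$ spanned by the $t^{-j}e_i$ with $j\leq\lambda_i$, and $Y=Y_n(M)$. Every flag in $Y$ lies in $t^{-m}M$. This submodule has type $(\lambda_1+m,\dots,\lambda_s+m)$, and its image under $t^m$ is $M$. Comparing with \eqref{eq:GLW} gives $Y=Y_{n,\lambda,s}$.

\begin{Rem}\label{rem:between}
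If $tL'\subseteq L\subseteq L'$, then every subspace between $L$ and $L'$ is a submodule. Given $L_{i-1}$, the choices of $L_i$ are the lines in $t^{-1}L_{i-1}/L_{i-1}$. Thus $Y_n(0)$ is an iterated $\PP^{s-1}$-bundle.
\end{Rem}

\subsection{Springer fibers}

The variety $Y_k(M)$ is the Springer fiber of type $\lambda$. We need the main result of \cite{FM10}.

\begin{Thm}[Fresse--Melnikov]\label{thm:FM}
All irreducible components of the Springer fiber of type $\lambda$ are smooth if and only if $\lambda$ is a hook, has at most two rows, has the form $(a,b,1)$, or equals $(2,2,2)$.
\end{Thm}

\subsection{Bundles and birational morphisms}

We call an iterated Grassmann bundle a \emph{tower}. Projective bundles and flag bundles are towers. The components of a tower over $Z$ are the preimages of the components of $Z$, and a component is smooth exactly when its preimage is.

The same principle applies to homogeneous bundles. Suppose a connected algebraic group $\Gamma$ acts on $Z$, and $Z$ maps equivariantly to an orbit $\Gamma x$ with connected stabilizer $\Gamma_x$. Then
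\begin{equation}\label{eq:homog}
C\longmapsto \Gamma C\cong\Gamma\times^{\Gamma_x}C
\end{equation}
is a bijection from the components of the fiber over $x$ to the components of $Z$. Moreover $C$ is smooth exactly when $\Gamma C$ is. In our applications $\Gamma$ and $\Gamma_x$ are intersections of parabolic subgroups of a general linear group. They are therefore unit groups of matrix algebras, and are connected.

To detect singular points we use the purity of exceptional loci, in the form given in \cite[Chapter 2, \S4.4]{Sha13}.

\begin{Prop}\label{prop:purity}
Let $\pi:Z\to X$ be a birational morphism of irreducible varieties. Suppose $y\in\pi(Z)$ is a smooth point of $X$ at which $\pi^{-1}$ is not regular. Then $Z$ contains an irreducible subvariety of codimension one whose image has codimension at least two.
\end{Prop}

\section{Irreducible components}\label{sec:components}

\subsection{Paths}

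The indexing of components below is equivalent to that of \cite{GLW24}. We derive it by Spaltenstein's induction \cite{Spa76}, since we need the bundle structure that the induction provides.

\begin{Def}
A \emph{path} for $(n,\lambda,s)$ is a sequence of partitions $\gamma=(\lambda^0,\dots,\lambda^n)$, with $\lambda^0=\lambda$ and $\lambda^n=\emptyset$, in which each step is one of the following:
\begin{itemize}
\item a \emph{deletion}, where $\lambda^i$ is obtained from $\lambda^{i-1}$ by removing a box;
\item a \emph{pause at $\lambda^i$}, where $\lambda^i=\lambda^{i-1}$ and $\ell(\lambda^i)<s$.
\end{itemize}
The \emph{tails} of $\gamma$ are the paths $(\lambda^i,\dots,\lambda^n)$. We write $\gamma'$ for the tail with $i=1$.
\end{Def}

Every path has exactly $m$ pauses. Let $Y_\gamma\subseteq Y$ be the set of flags for which $(M+L_i)/L_i$ has type $\lambda^i$ for all $i$, and let $X_\gamma$ be its closure.

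Let $P\subseteq GL_s(\C)$ be the parabolic subgroup of matrices $g$ with $g_{ij}=0$ whenever $\lambda_i<\lambda_j$. It commutes with $t$ and preserves $M$, so it acts on $Y$.

\begin{Prop}\label{prop:components}
The sets $Y_\gamma$ partition $Y$ into smooth, irreducible, locally closed subvarieties of dimension $d$. Hence the $X_\gamma$ are the irreducible components of $Y$.

If $n\geq1$, then the lines $L_1$ occurring in $Y_\gamma$ form a single orbit $\Omega=Px$. The locus in $X_\gamma$ where $L_1\in\Omega$ is open and isomorphic to $P\times^{P_x}X_{\gamma'}$.
\end{Prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The fiber of $L_\bullet\mapsto L_1$ over $x\in\PP(E)$ is $Y_{n-1}((M+x)/x)$, formed inside $V/x\cong V$.

There are two kinds of $P$-orbits on $\PP(E)$. If $\lambda_j>\lambda_{j+1}$, the orbit of $x=\C t^{-1}e_j$ has dimension $j-1$. In this case the type of $(M+x)/x$ is obtained by removing a box from row $j$, which lowers $\nu$ by $j-1$. If $\ell(\lambda)<s$, the lines not contained in $M$ form one more orbit, of dimension $s-1$. In this case the type is unchanged and $m$ drops by one, the fiber being empty if $m=0$.

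Thus $\lambda^1$ determines the orbit $\Omega$, and $Y_\gamma=P\times^{P_x}Y_{\gamma'}$ has dimension $d$. Its closure in the preimage of $\Omega$ is $P\times^{P_x}X_{\gamma'}$. This is open in $X_\gamma$ because $\Omega$ is open in $\overline\Omega$.
\end{proof}

\begin{Cor}\label{cor:tail}
If the component indexed by a tail of $\gamma$ is singular, then $X_\gamma$ is singular. In particular, if $\mu\subseteq\lambda$ and $Y_{|\mu|+m,\mu,s}$ has a singular component, then so does $Y_{|\lambda|+m,\lambda,s}$.
\end{Cor}

\begin{proof}
The first statement follows by iterating Proposition~\ref{prop:components}. For the second, precede a path starting at $\mu$ by a sequence of deletions from $\lambda$ to $\mu$.
\end{proof}

\begin{example}\label{ex:running}
Let $n=s=3$ and $\lambda=(1)$, so that $M$ is a line in $E$. There are three components, each of dimension four. The path $((1),\emptyset,\emptyset,\emptyset)$ gives the locus $L_1=M$, and $((1),(1),\emptyset,\emptyset)$ gives the locus $M\subset L_2\subset E$. Both are towers. We will see that the third component, indexed by $((1),(1),(1),\emptyset)$, is singular.
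\end{example}

\subsection{Smooth components}

The proofs below repeatedly use one observation: a component of $Y$ that lies in a closed subvariety $Y'\subseteq Y$ is a component of $Y'$.

\begin{Prop}\label{prop:smoothrowcol}
The component $X_\gamma$ is smooth in each of the following cases.
\begin{enumerate}
\item $\lambda=(1^k)$, and $\gamma$ has at most one pause in total at the partitions $(1^c)$ with $1\leq c\leq s-2$.
\item $\lambda=(k)$, and $\gamma$ has at most one pause at each nonempty partition.
\end{enumerate}
\end{Prop}

\begin{proof}
Both hypotheses pass to tails, so we use induction on $n$. By Remark~\ref{rem:between} we may assume $k\geq1$.

(1) If the first step is a deletion, then $\Omega=\PP(M)$ is closed. Hence $X_\gamma=P\times^{P_x}X_{\gamma'}$ is smooth.

Suppose the first step is a pause and $k=s-1$. On $Y_\gamma$ we have $M+L_1=E$, so $X_\gamma$ is a component of $Y_n(E)\subseteq Y$. The map $L_\bullet\mapsto L_1$ from $Y_n(E)$ to $\PP(E)$ is equivariant for $GL_s(\C)$. The fiber of $X_\gamma$ over a line outside $M$ is $X_{\gamma'}$, so $X_\gamma$ is smooth by \eqref{eq:homog}.

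Finally, suppose the first step is a pause and $k\leq s-2$. The next $k$ steps are deletions, so $L_{k+1}=M+L_1$ on $Y_\gamma$. Therefore $X_\gamma$ lies in the locus $M\subset L_{k+1}\subseteq E$. This locus is a tower over a point, so it is smooth and equals $X_\gamma$.

(2) Let $D=M\cap E$, which is a line. If the first step is a deletion, then $\Omega=\{D\}$ and $X_\gamma\cong X_{\gamma'}$.

Otherwise the first step is a pause and the second is a deletion, so $L_2=L_1+D$ on $Y_\gamma$. Hence $X_\gamma$ is a component of the locus $D\subset L_2\subseteq E$. The group $P$ is transitive on these planes $L_2$, and the fiber over each is $\PP^1\times Y_{n-2,(k-1),s}$. Under \eqref{eq:homog}, $X_\gamma$ corresponds to $\PP^1\times X_{\gamma''}$, which is smooth by induction.
\end{proof}

The next result is due to Lacabanne, Vaz, and Wilbert \cite{LVW24}. We include a short proof using the standard $\PP^1$-bundles of the two-row case, as in \cite{CK08,Fun03}.

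\begin{Prop}\label{prop:s2}
If $s\leq2$, then every component of $Y$ is smooth.
\end{Prop}

\begin{proof}
For $s=1$ the variety $Y$ is a point. Let $s=2$ and use induction on $n$.

For $1\leq i<n$, let $Y^{(i)}\subseteq Y$ be the locus where $L_{i+1}=t^{-1}L_{i-1}$. On this locus $E\subseteq L_j$ for all $j>i$, so $L_j=t^{-1}(tL_j)$. It follows that
\[
L_\bullet\longmapsto(L_0,\dots,L_{i-1},tL_{i+2},\dots,tL_n)
\]
makes $Y^{(i)}$ a $\PP^1$-bundle over $Y_{n-2}(tM)$. Every component of $Y$ contained in some $Y^{(i)}$ is therefore smooth.

Let $X$ be any other component. A general flag in $X$ satisfies $tL_{i+1}\not\subseteq L_{i-1}$ for all $i$, so $t$ has a single Jordan block on $L_n$. Its only submodules are then the $L_i$, and so $M=L_k$ has a unique flag of submodules. Thus $X$ lies in the locus $L_k=M$. This locus is a tower over a point, so it equals $X$.
\end{proof}

We now turn to the case $m=1$.

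\begin{Prop}\label{prop:tworow}
If $m=1$ and $\ell(\lambda)\leq2$, then every component of $Y$ is smooth.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:s2} we may assume $s\geq3$. First let $s=3$. The submodule $W=t^{-1}M$ has type $(\lambda_1+1,\lambda_2+1,1)$, so its Springer fiber has dimension $\lambda_2+3=d+1$. In this Springer fiber, the locus $M\subseteq L_n$ is a $\PP^1$-bundle over $Y$, since $W/L_n$ is a plane killed by $t$. By dimension, the preimage of each component of $Y$ is a component of the Springer fiber. It is smooth by Theorem~\ref{thm:FM}.

Now let $s>3$. Write $V=V'\oplus V''$, where $V'$ corresponds to $e_1,e_2$ and $V''$ to $e_3,\dots,e_s$. Let $Y^\circ\subseteq Y$ be the open locus where $L_n\not\subseteq V'$. Since $M\subseteq V'$, the projection of $L_n$ to $V''$ is a line in $E\cap V''$. This defines a $GL_{s-2}(\C)$-equivariant map $Y^\circ\to\PP^{s-3}$. Its fiber over $\C t^{-1}e_3$ is an open subset of $Y_{n,\lambda,3}$. By \eqref{eq:homog}, all components of $Y^\circ$ are smooth.

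It remains to move each point of $Y\setminus Y^\circ$ into $Y^\circ$ by an automorphism of $Y$. At such a point $L_n=M+\C v$, where
\[
v=c_1t^{-\lambda_1-1}e_1+c_2t^{-\lambda_2-1}e_2
\]
and some $c_j\neq0$. Consider the element of $GL_s(\C[[t]])$ that sends $e_j$ to $e_j+t^{\lambda_j}e_3$ and fixes the other $e_i$. It fixes $M$ and sends $v$ to $v+c_jt^{-1}e_3\notin V'$, as required.
\end{proof}

\begin{Prop}\label{prop:hook}
If $m=1$, $s=3$, and $\lambda=(a,1,1)$, then every component of $Y$ is smooth.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:smoothrowcol} we may assume $a\geq2$. Let $\gamma$ be a path whose pause is step $p+1$. On $Y_\gamma$ we have $L_p\subseteq M$ and $L_n=M+L_{p+1}$, and hence
\begin{equation}\label{eq:tLn}
tL_n\subseteq tM+L_p.
\end{equation}
The partition $\lambda^p$ determines whether $tM\subseteq L_p$, and we treat the two cases separately.

Suppose $tM\subseteq L_p$. By \eqref{eq:tLn}, $X_\gamma$ is a component of the locus $tL_n\subseteq L_p\subseteq M$. This locus is a tower over
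\[
B=\{L_\bullet\in Y_p(tM):L_p\subseteq M\}.
\]
Indeed, one chooses the line $L_n/M$ in $t^{-1}L_p/M\cong\C^{s+p-k}$ and then a full flag in $L_n/L_p\cong\C^{k+1-p}$. So $X_\gamma$ is the preimage of a component $C$ of $B$.

Complete the points of $C$ instead by full flags in $M/L_p\cong\C^{k-p}$. This gives a tower over $C$ that is an irreducible closed subvariety of the Springer fiber $Y_k(M)$. Its dimension is
\[
d-(s+p-k-1)-(k-p)=\nu(\lambda),
\]
so it is a component. It is smooth by Theorem~\ref{thm:FM}, and hence so are $C$ and $X_\gamma$.

Now suppose $tM\not\subseteq L_p$. Any $v\in M$ with $t^{a-1}v\neq0$ generates a submodule containing $tM$, so $t^{a-1}L_p=0$. By \eqref{eq:tLn}, $X_\gamma$ is a component of the locus $t^aL_n=0$. On this locus $L_n=M+\C t^{-2}y$ for a nonzero $y\in\C e_2\oplus\C e_3$. The group $GL_2(\C)$ is transitive on these submodules, and the fiber over each is the Springer fiber of type $(a,2,1)$. Theorem~\ref{thm:FM} and \eqref{eq:homog} show that $X_\gamma$ is smooth.
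\end{proof}

\section{Singular components}\label{sec:singular}

\subsection{Three constructions}

We obtain singular components as images of small contractions. In the following lemma, $Z$ need not be smooth or irreducible.

\begin{Lem}\label{lem:small}
Let $Z$ be a projective variety whose components all have dimension at least $d$, and let $\pi:Z\to Y$ be a morphism. Suppose that $\pi$ is injective outside a closed subset $Z_0$ with $\dim Z_0\leq d-2$, and that $\pi$ contracts an irreducible curve to a point $y$. If $Z'$ is a component of $Z$ containing this curve, then $\pi(Z')$ is a component of $Y$ and is singular at $y$.
\end{Lem}

\begin{proof}
The map $\pi$ is injective on the dense open subset $Z'\setminus Z_0$ of $Z'$. Hence $Z'\to\pi(Z')$ is birational. Since $\dim Y=d$, both varieties have dimension $d$, and $\pi(Z')$ is a component of $Y$.

The inverse map is not regular at $y$, because the fiber over $y$ contains a curve. On the other hand, every irreducible subvariety of codimension one in $Z'$ meets $Z'\setminus Z_0$, so its image has dimension $d-1$. By Proposition~\ref{prop:purity}, $y$ is a singular point.
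\end{proof}

\begin{Prop}\label{prop:singcol}
Let $\lambda=(1^k)$, $m\geq2$, and $0\leq r<k\leq s-2$. Let $\gamma$ be the path that pauses once at $(1^k)$, once more at $(1^{k-r})$, and $m-2$ times at $\emptyset$. Then the singular locus of $X_\gamma$ is the nonempty set
\begin{equation}\label{eq:singlocus}
\{L_\bullet\in Y:L_{r+1}\subseteq M\subset L_{k+2}\subseteq E\}.
\end{equation}
\end{Prop}

\begin{proof}
We build a tower $Z$ over a point. Choose subspaces $B$, $L_{r+1}$, and $L_{k+2}$, in this order, with $\dim B=k+1$ and
\[
M\subset B\subseteq E,\qquad L_{r+1}\subset B,\qquad B\subset L_{k+2}\subseteq t^{-1}L_{r+1}.
\]
Then choose full flags in $L_{r+1}$ and in $L_{k+2}/L_{r+1}$. Finally choose submodules $L_{k+3},\dots,L_n$ extending the chain. By Remark~\ref{rem:between}, forgetting $B$ gives a morphism $\pi:Z\to Y$. We have
\begin{align*}
\dim Z={}&(s-k-1)+(r+1)(k-r)+(s+r-k-1)\\
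&+\tbinom{r+1}{2}+\tbinom{k+1-r}{2}+(m-2)(s-1)\\
={}&\tbinom k2+m(s-1)=d.
\end{align*}
At a general point of $Z$, the sum $M+L_i$ equals $B$ for $1\leq i\leq r+1$ and equals $L_{k+2}$ for $r+2\leq i\leq k+2$. So a general point of $Z$ maps into $Y_\gamma$.

Let $Z_0$ be the preimage of \eqref{eq:singlocus}. The conditions $L_{r+1}\subseteq M$ and $L_{k+2}\subseteq E$ each cut out a subbundle of codimension $r+1$ at one stage of the tower. Thus $Z_0$ has codimension $2r+2\geq2$.

If $L_{r+1}\not\subseteq M$, then $B=M+L_{r+1}$. If $L_{k+2}\not\subseteq E$, then $B=L_{k+2}\cap E$. These sums and intersections have constant dimension on the respective open subsets of $\pi(Z)$, so they define regular inverses to $\pi$. Hence $\pi(Z)$ is smooth outside \eqref{eq:singlocus}.

The fiber over each point of \eqref{eq:singlocus} is $\PP(L_{k+2}/M)\cong\PP^1$. Lemma~\ref{lem:small} now shows that $\pi(Z)=X_\gamma$ and that all of these points are singular.
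\end{proof}

The other two constructions have $m=1$. The first is modeled on the singular Springer component of \cite{Var79}.

\begin{Prop}\label{prop:211}
For $s\geq4$, the variety $Y_{5,(2,1,1),s}$ has a singular component.
\end{Prop}

\begin{proof}
Here $d=s+2$. The space $D=tM$ is a line, and $K=M\cap E$ has dimension three. Choose $G,L_1,L_5,H,L_3$, in this order, with $\dim G=2$, $\dim H=4$, and
\begin{gather*}
D\subset G\subset K,\qquad L_1\subset G,\qquad M\subset L_5\subseteq t^{-1}G,\\
K\subset H\subset L_5,\qquad G\subset L_3\subset H.
\end{gather*}
Complete $L_1\subset L_3\subset L_5$ to a full flag. The choice of $L_5$ is a $\PP^{s-3}$, and each of the other six choices is a $\PP^1$. This gives a tower of dimension $s+3$.

Let $Z$ be the zero locus of the map of line bundles $t:H/K\to G/L_1$. All its components have dimension at least $d$. On $Z$ we have
\[
tL_1=0,\qquad tL_3\subseteq tH\subseteq L_1,\qquad tL_5\subseteq G\subset L_3.
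\]
So forgetting $G$ and $H$ defines a morphism $\pi:Z\to Y$.

Let $Z_0\subseteq Z$ be the locus where $L_3=K$ and $L_1=tL_5=D$. We claim that outside $Z_0$ the flag determines $G$ and $H$. Indeed, $G=L_3\cap K$ if $L_3\neq K$, while $G=L_1+D$ if $L_1\neq D$, and $G=tL_5$ if $tL_5\neq D$. Similarly, $H=L_3+K$ if $L_3\neq K$. If $L_3=K$ at a point outside $Z_0$, then $tL_5\not\subseteq L_1$, and so $H=L_5\cap t^{-1}L_1$.

On $Z_0$ the space $L_5$ ranges over $\PP(t^{-1}D/M)\cong\PP^{s-4}$, and each of $G,H,L_2,L_4$ ranges freely over a $\PP^1$. Thus $Z_0$ is nonempty of dimension $s=d-2$. Varying $G$ gives a contracted curve, so Lemma~\ref{lem:small} applies.
\end{proof}

The last construction is the configuration space of the hexagonal $SL_3$ web, in the sense of Fontaine, Kamnitzer, and Kuperberg \cite{FKK13}.

\begin{Prop}\label{prop:221}
The variety $Y_{6,(2,2,1),3}$ has a singular component.
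\end{Prop}

\begin{proof}
Here $d=6$. The space $K=tM$ is a plane in $E$, and $M=t^{-1}K$. Choose $D,L_2,L_3,H,G$, in this order, with $\dim D=1$, $\dim G=2$, $\dim H=3$, and
\begin{gather*}
D\subset K,\qquad D\subset L_2\subset E,\qquad L_2\subset L_3\subset t^{-1}D,\\
K\subset H\subset t^{-1}D,\qquad D\subset G\subset H.
\end{gather*}
Set $L_5=t^{-1}G$ and $L_6=t^{-1}H$. Then $L_3\subset t^{-1}D\subset L_5\subset L_6$ and $M\subset L_6$. Choose $L_1$ and $L_4$ to complete the flag. Each of the seven choices is a $\PP^1$.

Let $Z$ be the zero locus of the map of line bundles $G/D\to t^{-1}D/L_3$. All its components have dimension at least six. On $Z$ we have
\[
tL_2=0,\qquad tL_3\subseteq D\subset L_2,\qquad tL_5=G\subset L_3,\qquad tL_6=H\subset L_5.
\]
So we obtain a morphism $\pi:Z\to Y$, and the flag determines $G$ and $H$.

Let $Z_0$ be the locus where $L_2=G=K$ and $L_3=H=E$. If one of these four equalities fails, then $D$ equals $L_2\cap K$, $G\cap K$, $tL_3$, or $tH$, respectively. Thus $\pi$ is injective outside $Z_0$. On $Z_0$ the spaces $D,L_1,L_4$ vary freely, so $\dim Z_0=3$. Varying $D$ gives a contracted curve, and Lemma~\ref{lem:small} applies.
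\end{proof}

\subsection{The classification}

We now prove the theorem from the introduction, arranged according to the value of $m$.

\begin{Thm}\label{thm:main}
If $\lambda=\emptyset$ or $s\leq2$, then every component of $Y_{n,\lambda,s}$ is smooth. If $\lambda\neq\emptyset$ and $s\geq3$, then the following hold.
\begin{enumerate}
\item For $m=0$, every component is smooth if and only if $\lambda$ is listed in Theorem~\ref{thm:FM}.
\item For $m=1$, every component is smooth if and only if $\ell(\lambda)\leq2$, or $\lambda$ is a column, or $s=3$ and $\lambda=(a,1,1)$.
\item For $m\geq2$, some component is singular.
\end{enumerate}
\end{Thm}

\begin{proof}
The first assertion follows from Remark~\ref{rem:between} and Proposition~\ref{prop:s2}, and (1) is Theorem~\ref{thm:FM}.

In the cases listed in (2), smoothness follows from Propositions~\ref{prop:tworow}, \ref{prop:smoothrowcol}, and~\ref{prop:hook}, respectively. Suppose that none of these cases holds. If $s\geq4$, then $\lambda$ has at least three rows and is not a column, so it contains $(2,1,1)$. If $s=3$, then $\lambda$ has three rows and $\lambda_2\geq2$, so it contains $(2,2,1)$. In both cases Corollary~\ref{cor:tail}, together with Proposition~\ref{prop:211} or~\ref{prop:221}, gives a singular component.

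For (3), Proposition~\ref{prop:singcol} with $k=1$ and $r=0$ shows that $Y_{m+1,(1),s}$ has a singular component. Now apply Corollary~\ref{cor:tail} with $\mu=(1)$.
\end{proof}

\subsection{Individual components}

Corollary~\ref{cor:tail} shows that a singularity persists when steps are added at the beginning of a path. For the simplest singularity, we now show that steps can also be added at the end.

\begin{Thm}\label{thm:twopauses}
If $\gamma$ pauses at least twice at the same nonempty partition $\mu$, and $\ell(\mu)\leq s-2$, then $X_\gamma$ is singular.
\end{Thm}

\begin{proof}
By Corollary~\ref{cor:tail} we may assume that $\mu=\lambda$ and that $\gamma$ begins with two pauses followed by a deletion. Put $a_i=k-|\lambda^i|$, so that $a_3=1$. Let $\delta$ be the path obtained from $\gamma$ by omitting all pauses. Then $Y_\delta\subseteq Y_k(M)$ is smooth and irreducible of dimension $\nu(\lambda)$.

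For a line $D\subset E$, let $X(D)\subseteq Y_3(D)$ be the component indexed by $((1),(1),(1),\emptyset)$. By Proposition~\ref{prop:singcol}, its singular points are the flags with $L_1=D$ and $L_3\subseteq E$. The varieties $X(D)$ form a Zariski locally trivial bundle over $\PP(E)$, since the orbit map $GL_s(\C)\to\PP(E)$ has local sections.

For $3\leq j\leq n$, let $U_j$ be the variety of pairs $(A_\bullet,L_\bullet)\in Y_\delta\times Y_j(0)$ such that
\[
(L_0,\dots,L_3)\in X(A_1)\qquad\text{and}\qquad L_i\cap M=A_{a_i}\ \text{ for }3\leq i\leq j.
\]
Then $U_3$ is the open subset $\dim(L_3\cap M)\leq1$ of a locally trivial bundle over $Y_\delta$ with fiber $X(D)$. Since $\dim(M\cap E)=\ell(\lambda)\leq s-2$, there is a space $L_3\subseteq E$ with $L_3\cap M=A_1$. Taking $L_1=A_1$ gives a singular point of $U_3$. So $U_3$ is irreducible and singular, of dimension $\nu(\lambda)+2(s-1)$.

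Consider the projection $U_j\to U_{j-1}$ for $j>3$. If step $j$ is a deletion, then $L_j$ must equal $L_{j-1}+A_{a_j}$. This submodule has dimension $j$ and meets $M$ in $A_{a_j}$, so the projection is an isomorphism.

If step $j$ is a pause, then $L_j/L_{j-1}$ may be any line of $t^{-1}L_{j-1}/L_{j-1}$ not contained in $(M+L_{j-1})/L_{j-1}$. The latter module has type $\lambda^{j-1}$, which has fewer than $s$ rows. So $U_j$ is an open subset of a $\PP^{s-1}$-bundle over $U_{j-1}$, and it meets every fiber.

It follows that $U_n$ is irreducible and singular of dimension $d$. The equalities $A_{a_i}=L_i\cap M$ recover $A_\bullet$ from $L_\bullet$ by a regular map, so $U_n$ is a locally closed subvariety of $Y$. A general point of $X(D)$ has $L_2\cap D=0$, so a general point of $U_n$ has $L_2\cap M=0$ and lies in $Y_\gamma$. Therefore $U_n$ is an open subset of $X_\gamma$, and $X_\gamma$ is singular.
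\end{proof}

\begin{Thm}\label{thm:rowcol}
Let $s\geq3$.
\begin{enumerate}
\item If $\lambda=(1^k)$, then $X_\gamma$ is smooth if and only if $\gamma$ has at most one pause in total at the partitions $(1^c)$ with $1\leq c\leq s-2$.
\item If $\lambda=(k)$, then $X_\gamma$ is smooth if and only if $\gamma$ has at most one pause at each nonempty partition.
\end{enumerate}
\end{Thm}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:smoothrowcol}. Necessity in (2) follows from Theorem~\ref{thm:twopauses}.

If the condition in (1) fails, consider the tail of $\gamma$ whose first step is the next-to-last pause at a nonempty partition. This tail is one of the paths in Proposition~\ref{prop:singcol}. Hence $X_\gamma$ is singular by Corollary~\ref{cor:tail}.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

We first count the smooth components of the varieties attached to the Delta Conjecture. The case $n=k+1$ recovers the smoothness theorem of \cite{CGP24}.

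\begin{Cor}\label{cor:delta}
For $1\leq k\leq n$, exactly $1+(k-1)(n-k)$ of the $\binom{n-1}{k-1}$ components of $Y_{n,(1^k),k}$ are smooth.
\end{Cor}

\begin{proof}
A path is determined by its numbers $m_0,\dots,m_{k-1}$ of pauses at $\emptyset,(1),\dots,(1^{k-1})$. These are arbitrary nonnegative integers with sum $m$, which gives $\binom{n-1}{k-1}$ paths. For $k\leq2$ the claim follows from Proposition~\ref{prop:s2}.

For $k\geq3$, Theorem~\ref{thm:rowcol} says that the component is smooth exactly when $m_1+\dots+m_{k-2}\leq1$. There are $m+1$ paths for which this sum is zero and $(k-2)m$ for which it is one.
\end{proof}

Let $f^\lambda$ denote the number of standard tableaux of shape $\lambda$.

\begin{Cor}
If $\ell(\lambda)\leq s-2$, then $Y_{n,\lambda,s}$ has $\binom nk f^\lambda$ components, of which at most
\[
f^\lambda\sum_{j=0}^{m}\binom kj\leq2^kf^\lambda
\]
are smooth. When $\lambda$ is a single row, the left-hand side is the exact number.
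\end{Cor}

\begin{proof}
A path consists of a sequence of deletions, equivalent to a standard tableau, together with the positions of the $m$ pauses. By Theorem~\ref{thm:twopauses}, the path of a smooth component pauses at most once at each of the $k$ nonempty partitions that it visits. This gives the bound. The last statement follows from Theorem~\ref{thm:rowcol}.
\end{proof}

\begin{example}\label{ex:cone}
We return to the third component $X$ of Example~\ref{ex:running}. By the proof of Proposition~\ref{prop:singcol}, its points satisfy $tL_3\subseteq L_1$. Near a flag with $L_1=M$ and $L_3=E$, write
\[
L_1=\C t^{-1}v,\qquad L_3=L_1+\C(t^{-1}e_2+\xi t^{-2}v)+\C(t^{-1}e_3+\eta t^{-2}v),
\]
where $v=e_1+\alpha e_2+\beta e_3$. The condition $t^{-1}e_1\in L_3$ becomes
\[
\alpha\xi+\beta\eta=0.
\]
This quadric is irreducible of dimension three, and $L_2$ ranges freely over a $\PP^1$. So near its singular locus, $X$ is the product of a three-dimensional quadric cone with $\PP^1$.
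\end{example}

\begin{example}
The smallest $n$ for which some $Y_{n,(1^k),k}$ has a singular component is $n=5$, with $k=3$. This variety has six components of dimension seven, and five of them are smooth. The sixth is indexed by the path that pauses twice at $(1)$. It is a homogeneous bundle over the variety of flags $L_1\subset L_2\subset E$, whose fiber is the component of Example~\ref{ex:cone}. Its singular locus is the four-dimensional variety defined by $L_3=E$ and $L_5=t^{-1}L_2$.
\end{example}

\end{document}
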